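\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Ql}{{\overline{\mathbb{Q}}_\ell}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bs}{{\mathbf{s}}}
\newcommand{\pH}{{{}^p\!H}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rema}[thm]{}
\theoremstyle{remark}
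\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unipotent almost characters and field extensions]{On unipotent
almost characters and extensions of the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20C33; Secondary 20G40}
\keywords{Finite groups of Lie type, almost characters, character sheaves}

\begin{abstract}
Let $G(q)$ be a finite group of Lie type, of split type. Each unipotent
almost character of $G(q)$ is a scalar multiple of the characteristic
function of a character sheaf. Geck deduced from a theorem of Lusztig on
eigenvalues of Frobenius that replacing $q$ by $q^m$ raises the scalar to
its $m$-th power. We give a short direct proof, for all $q$ and $m$, which
does not invoke that theorem. Apart from what is needed to define the
scalars, it uses a point count, purity, and the linear independence of
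geometric progressions.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $G$ be a connected reductive group, split over $\F_q$, with connected
centre and simple modulo its centre. Lusztig \cite{L1}, \cite{CS5}
parametrised the unipotent almost characters $R_x$ of $G(\F_q)$ and the
unipotent character sheaves $A_x$ on $G$ by the same finite set, and Shoji
\cite{S1}, \cite{S2} proved that $R_x$ is proportional to the
characteristic function of $A_x$. The constant of proportionality, up to a
conventional sign, is denoted by $\zeta_x$. One has to know it in order to
obtain character values from character sheaves. The same construction over
$\F_{q^m}$ gives a constant $\zeta_x^{(m)}$, and Geck
\cite[Prop.~3.4]{G1} showed that
\[ \zeta_x^{(m)}=\zeta_x^m \qquad\mbox{for all $m\geq 1$}.\]
So it is enough to compute over the prime field, as is done in \cite{G1}
for types $F_4$ and $E_6$ in characteristic~$2$. For later determinations
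of such scalars, see Hetz \cite{H1}, \cite{H2} and Geck \cite{G2}.

The proof in \cite{G1} is a reduction to two results of Lusztig
\cite[13.10, 14.14]{CS3}. The first says that, on the multiplicity spaces
of $A_x$ in direct images of certain intersection cohomology complexes, all
eigenvalues of Frobenius are one and the same number times powers of
$q^{1/2}$. The second identifies that number with $\zeta_x$. These results
carry the substance of the matter; indeed, Geck points out that a statement
of this kind is implicit in \cite[\S 14]{CS3} and \cite[\S 2, 5.19]{S1}.

Our purpose is to prove the formula without them. The observation is that
the trivial identity $|\zeta_x^{(m)}|=1$, taken for all $m$ together, is
already very restrictive. Counting points on a Bott--Samelson variety gives
\[ \zeta_x^{(m)}P(q^{m/2})=\sum_j \pm\alpha_j^m,\]
where $P$ is a real polynomial and, by purity, the sign of each term is
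determined by $|\alpha_j|$. If we multiply this equation by its complex
conjugate, then $\zeta_x^{(m)}$ disappears on the left and nothing cancels
on the right. This forces $\zeta_x^{(m)}=\pm\omega^m$ for large $m$. The
small values of $m$ follow by extrapolation, and the sign is read off at
$m=0$.

The idea of comparing weights with Hecke algebra traces over all extensions
of $\F_q$, so as to exclude cancellations, is Lusztig's; see
\cite[\S 13]{CS3} and, for Deligne--Lusztig varieties,
\cite[Chap.~3]{L1} and Digne--Michel \cite{DM}. What we add is that, once
the scalars are defined, this idea applies to a single sheaf $A_x$ and
yields the whole result. The argument needs no Kazhdan--Lusztig basis, no
decomposition theorem and no knowledge of the graded multiplicities
of~$A_x$. We do take as given the two parametrisations, the normalisation
of characteristic functions and Shoji's theorem, without which the formula
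cannot be stated. Their published proofs draw on \cite{CS3}, and we claim
no new proof of them; they are used for one field $\F_{q^m}$ at a time.

Section~\ref{sec2} lists these facts and defines the scalars.
Section~\ref{sec3} contains the entire proof, and Section~\ref{sec4} gives
two short examples.

\begin{rema} {\bf Notation.} \label{nota}
We choose a prime $\ell\nmid q$ and identify $\Ql$ with $\C$. Class
functions on a finite group carry the usual hermitian product
$\langle\;,\;\rangle$. We fix a square root $v$ of $q$, so that $v\in\R$
and $|v|>1$. The square root of $q^m$ is always taken to be $v^m$.

An \emph{exponential sum} is a function $\Z\rightarrow\C$ which is a finite
linear combination of functions $m\mapsto\beta^m$, where
$\beta\in\C^\times$. By the Vandermonde determinant:
\begin{itemize}
\item[(V)] if two exponential sums agree for all large $m$, then each
$\beta$ has the same coefficient in both, and so they agree for all
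$m\in\Z$.
\end{itemize}
\end{rema}

\section{Almost characters and character sheaves} \label{sec2}

Let $G$ be a connected reductive group over $k=\overline{\F}_p$ such that
$Z(G)$ is connected and $G/Z(G)$ is simple. Let $F$ be the Frobenius map of
a split $\F_q$-structure on $G$, where $q$ is any power of the prime $p$.
Let $W$ be the Weyl group, $S$ its set of simple reflections and $\cB$ the
variety of Borel subgroups. The $G$-orbits on $\cB\times\cB$ are denoted by
$O(w)$, $w\in W$. Throughout this section, $m\geq 1$. Our conventions are
those of \cite[\S 2, \S 3]{G1}.

\begin{rema} \label{hecke}
Let $\bH$ be the Iwahori--Hecke algebra of $W$ over $\Z[X]$, with standard
basis $\{T_w\}$ and quadratic relations $(T_s+1)(T_s-X^2)=0$. Each
$\epsilon\in\Irr(W)$ deforms to a character
$\epsilon_X\colon\bH\rightarrow\Z[X]$, with
$\epsilon_X(T_w)|_{X=1}=\epsilon(w)$. Let $\bH$ act on the space $V_m$ of
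functions $\cB^{F^m}\rightarrow\C$ as follows: $X$ acts as $v^m$, and the
matrix of $T_w$ is the indicator function of $O(w)^{F^m}$. The
specialisations $\epsilon_{v^m}$ of the $\epsilon_X$ at $X=v^m$ are the
distinct irreducible characters of the commuting algebra of $G^{F^m}$ on
$V_m$; in particular, they are linearly independent. The irreducible
constituents $\rho_\epsilon^{(m)}$ of the $G^{F^m}$-module $V_m$ are
labelled accordingly, so that
\begin{equation} \label{bitrace}
\Tr(hg,V_m)=\sum_{\epsilon\in\Irr(W)}\epsilon_{v^m}(h)\,
\rho_\epsilon^{(m)}(g) \qquad (h\in\bH,\ g\in G^{F^m}).
\end{equation}
See \cite[Chap.~8, 9]{GP} and \cite[8.7]{L1}.
\end{rema}

\begin{rema} \label{almost}
By \cite[4.23]{L1}, the unipotent characters $\rho_x^{(m)}$ of $G^{F^m}$
are indexed by a finite set $X(W)$. This set comes with an embedding
$\Irr(W)\rightarrow X(W)$, $\epsilon\mapsto x_\epsilon$, with signs
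$\delta_x$, and with a hermitian matrix $(\{x,y\})_{x,y\in X(W)}$ whose
square is the identity. The almost characters
\[ R_y^{(m)}=\sum_{x\in X(W)}\delta_x\{x,y\}\rho_x^{(m)}
\qquad (y\in X(W))\]
are therefore orthonormal. The indexing is arranged such that
$\rho_{x_\epsilon}^{(m)}=\rho_\epsilon^{(m)}$ (see \cite[12.6]{L1}), and we
have $\delta_{x_\epsilon}=1$. Hence
\begin{equation} \label{inv}
\rho_\epsilon^{(m)}=\sum_{y\in X(W)}\{y,x_\epsilon\}R_y^{(m)}.
\end{equation}
The $R_{x_\epsilon}^{(m)}$ span the same space as the Deligne--Lusztig
characters $R_w$ ($w\in W$), and a unipotent character is by definition not
orthogonal to this space. So, for each $x$, there is some $\epsilon$ with
$\{x,x_\epsilon\}\neq 0$.
\end{rema}

\begin{rema} \label{sheaves}
For $w\in W$, let $K_w$ be the direct image with compact support of $\Ql$
under the first projection
\[ Y_w=\{(g,B')\in G\times\cB\mid (B',gB'g^{-1})\in O(w)\}
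\longrightarrow G.\]
The unipotent character sheaves are the composition factors of the perverse
cohomology sheaves $\pH^i(K_w)$, where $w\in W$ and $i\in\Z$. By
\cite[23.1]{CS5} and \cite{Lcl}, they are indexed as $A_x$, $x\in X(W)$, in
such a way that, for all $\epsilon\in\Irr(W)$,
\begin{equation} \label{mult}
\frac{1}{|W|}\sum_{w\in W}\epsilon(w)\sum_{i\in\Z}(-1)^{i+\dim G}
\bigl(A_x:\pH^i(K_w)\bigr)=\hat{\varepsilon}_x\{x,x_\epsilon\}.
\end{equation}
Here $(\;:\;)$ is the multiplicity as a composition factor, and
$\hat{\varepsilon}_x=(-1)^{\dim G-\dim\supp A_x}$. Note that the left hand
side is a rational number.
\end{rema}

\begin{rema} \label{charf}
Let $K$ be a complex on $G$ with an isomorphism
$\varphi\colon F^*K\rightarrow K$. Then
\[ \varphi^{(m)}=\varphi\circ F^*(\varphi)\circ\dots\circ
(F^*)^{m-1}(\varphi)\]
is an isomorphism $(F^m)^*K\rightarrow K$. The characteristic function
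$\chi_{K,\varphi}^{(m)}$ sends $g\in G^{F^m}$ to the alternating sum of the
traces of $\varphi^{(m)}$ on the stalks $\cH^i_g(K)$.

Each $A_x$ is isomorphic to $F^*A_x$. We fix
$\phi_x\colon F^*A_x\rightarrow A_x$ with Lusztig's normalisation
\cite[25.1]{CS5} (see also \cite[2.4]{G3}). This means the following, where
$d=\dim\supp A_x$: for all $n\geq 1$ and all $F^n$-fixed points $g$ in a
certain dense open subset of $\supp A_x$, the eigenvalues of $\phi_x^{(n)}$
on $\cH_g^{-d}(A_x)$ are $v^{n(\dim G-d)}$ times roots of unity. Then
$\phi_x^{(m)}$ is normalised with respect to $F^m$. We write $\chi_x^{(m)}$
for $\chi_{A_x,\phi_x}^{(m)}$. By \cite[25.7]{CS5} and \cite{Lcl}, we have
$\langle\chi_x^{(m)},\chi_x^{(m)}\rangle=1$.
\end{rema}

\begin{thm}[Shoji {\cite[5.7]{S1}, \cite[3.2, 4.1]{S2}}] \label{shoji}
With the labellings fixed as in \cite[\S 2]{G1}, the function $R_x^{(m)}$
is a scalar multiple of $\chi_x^{(m)}$, for each $x\in X(W)$.
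\end{thm}

Shoji's original restriction on $p$ has become unnecessary through
\cite{Lcl}; see the discussion following \cite[Theorem~2.7]{G1}.

\begin{defn} \label{defz}
The scalar $\zeta_x^{(m)}$ is given by
\[ R_x^{(m)}=(-1)^{\dim G}\hat{\varepsilon}_x\,\zeta_x^{(m)}\chi_x^{(m)},\]
and $\zeta_x=\zeta_x^{(1)}$. Since both functions have norm~$1$, we have
$|\zeta_x^{(m)}|=1$. Note also that the $\chi_x^{(m)}$, $x\in X(W)$, are
linearly independent, because the $R_x^{(m)}$ are.
\end{defn}

\section{The scalars $\zeta_x^{(m)}$} \label{sec3}

\begin{prop}[Geck {\cite[Prop.~3.4]{G1}}] \label{main}
For all $x\in X(W)$ and all $m\geq 1$, we have $\zeta_x^{(m)}=\zeta_x^m$.
\end{prop}

The proof is in \ref{pf}. We begin with the elementary lemma on which it
turns.

\begin{lem} \label{key}
Let $a(m)=\sum_{j=1}^t(-1)^{d_j}\alpha_j^m$, where $d_j\in\Z$ and
$\alpha_j\in\C$ satisfy $|\alpha_j|=|v|^{d_j}$. Let $0\neq P\in\R[X]$ and
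assume that $|a(m)|=|P(v^m)|$ for all $m\geq 1$. Then there are $c=\pm 1$
and $\omega\in\C^\times$ such that $a(m)=c\,\omega^mP(v^m)$ for all $m$.
\end{lem}

\begin{proof}
We have $t\geq 1$, since $P\neq 0$, and
\[ P(v^m)^2=|a(m)|^2=\sum_{j,j'}(-1)^{d_j+d_{j'}}
(\alpha_j\overline{\alpha}_{j'})^m \qquad (m\geq 1).\]
The absolute value of $\alpha_j\overline{\alpha}_{j'}$ determines
$d_j+d_{j'}$. So terms with the same base have the same sign, and none of
them cancel. By (V), every $\alpha_j\overline{\alpha}_{j'}$ is an integral
power of $v$, necessarily $v^{d_j+d_{j'}}$. Setting
$\omega=\alpha_1v^{-d_1}$, we get $|\omega|=1$ and
$\alpha_j=\omega v^{d_j}$ for all $j$. Thus $a(m)=\omega^mQ(v^m)$, where
$Q=\sum_j(-X)^{d_j}$. Now $Q^2$ and $P^2$ agree at the infinitely many
points $v^m$, whence $Q=\pm P$.
\end{proof}

\begin{rema} {\bf A point count.} \label{count}
For a sequence $\bs=(s_1,\dots,s_r)$ in $S$, where $r\geq 0$, let
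$h_\bs=(1+T_{s_1})\cdots(1+T_{s_r})$. These elements span $\bH$, because
$T_s=(1+T_s)-1$. Let $Z_\bs$ be the variety of all
$(g,B_0,\dots,B_r)\in G\times\cB^{r+1}$ such that
\[ (B_{i-1},B_i)\in O(1)\cup O(s_i)\quad(1\leq i\leq r)
\qquad\mbox{and}\qquad B_r=gB_0g^{-1}.\]
It is closed in $G\times\cB^{r+1}$, hence proper over $G$. It is smooth,
since forgetting $g$ makes it a locally trivial bundle, with fibre a Borel
subgroup, over an iterated $\mathbb{P}^1$-bundle over $\cB$. Let
$\bar{K}_\bs$ be the direct image of $\Ql$ under $Z_\bs\rightarrow G$. The
composition factors of the $\pH^i(\bar{K}_\bs)$ are unipotent character
sheaves; this is one of the equivalent forms of the definition in
\cite[Prop.~2.9]{CS1}.

Let $(K,h)$ be either $(K_w,T_w)$ or $(\bar{K}_\bs,h_\bs)$, and let
$\varphi\colon F^*K\rightarrow K$ be the natural isomorphism. For
$g\in G^{F^m}$, the trace of $hg$ on $V_m$ is the sum of the entries of the
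matrix of $h$ at the places $(B',gB'g^{-1})$, $B'\in\cB^{F^m}$. This is the
number of $F^m$-fixed points in the fibre of $Y_w$ or $Z_\bs$ over $g$. By
Grothendieck's trace formula and (\ref{bitrace}), we obtain
\begin{equation} \label{fibre}
\chi_{K,\varphi}^{(m)}=\sum_{\epsilon\in\Irr(W)}\epsilon_{v^m}(h)\,
\rho_\epsilon^{(m)} \qquad (m\geq 1).
\end{equation}
\end{rema}

\begin{rema} {\bf The coefficient of $\chi_x^{(m)}$.} \label{coeff}
From now on we fix $x\in X(W)$ and put
\[ \mu_\epsilon=\hat{\varepsilon}_x\{x,x_\epsilon\}\in\Q,\qquad
P_h=\sum_{\epsilon\in\Irr(W)}\mu_\epsilon\,\epsilon_X(h)\in\Q[X]
\quad(h\in\bH).\]
By (\ref{inv}) and Definition~\ref{defz}, the right hand side of
(\ref{fibre}) is a linear combination of the $\chi_y^{(m)}$, in which
$\chi_x^{(m)}$ has the coefficient $(-1)^{\dim G}\zeta_x^{(m)}P_h(v^m)$.

Now consider the left hand side. Each $M=\pH^i(K)$ has a $\varphi$-stable
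composition series with factors of the form $(A_y,\alpha\phi_y)$, where
$\alpha\in\C^\times$. Indeed, if $M\neq 0$, choose $y$ such that the
finite-dimensional space $\Hom(A_y,M)$ is non-zero. On this space we have
the invertible linear map $u\mapsto\varphi\circ F^*(u)\circ\phi_y^{-1}$
(which is also used in \cite[13.8]{CS3} and \cite[3.5]{G1}). An eigenvector
with eigenvalue $\alpha$ is an embedding of $(A_y,\alpha\phi_y)$ into
$(M,\varphi)$, and we continue with its cokernel.

Choose such series for all $i$. Let
$(A_x,\alpha_1\phi_x),\dots,(A_x,\alpha_t\phi_x)$ be the factors with
$y=x$, where the $j$-th one occurs in $\pH^{d_j+\dim G}(K)$. We define the
exponential sum
\[ a_K(m)=\sum_{j=1}^t(-1)^{d_j}\alpha_j^m\qquad(m\in\Z).\]
Characteristic functions are additive, and
$(\alpha\phi_y)^{(m)}=\alpha^m\phi_y^{(m)}$. So the coefficient of
$\chi_x^{(m)}$ on the left hand side of (\ref{fibre}) is
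$(-1)^{\dim G}a_K(m)$. We conclude that
\begin{equation} \label{basic}
a_K(m)=\zeta_x^{(m)}P_h(v^m)\qquad\mbox{for all $m\geq 1$}.
\end{equation}
\end{rema}

\begin{rema} {\bf Weights.} \label{weights}
Let $K=\bar{K}_\bs$. As $Z_\bs$ is smooth and proper over $G$, the complex
$K$ is pure of weight $0$, by Deligne \cite[6.2.6]{De}. Consequently, every
$\varphi$-stable subquotient of $\pH^i(K)$ is pure of weight $i$; see
\cite[5.1.2, 5.3.1, 5.4.1]{BBD}. Thus $(A_x,\alpha_j\phi_x)$ has weight
$i=d_j+\dim G$. On a smooth dense open subset of its support, $A_x$ is a
local system placed in degree $-d$, where $d=\dim\supp A_x$. At the
$F^n$-fixed points of this subset, the eigenvalues of
$\alpha_j^n\phi_x^{(n)}$ therefore have absolute value $|v|^{n(i-d)}$.
Comparison with the normalisation in \ref{charf} gives
\begin{equation} \label{pure}
|\alpha_j|=|v|^{d_j}\qquad(1\leq j\leq t).
\end{equation}
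\end{rema}

\begin{rema} \label{pf} {\it Proof of Proposition~\ref{main}.}
The $\mu_\epsilon$ are not all zero (see \ref{almost}), and the
$\epsilon_{v^m}$ are linearly independent. Hence:
\begin{itemize}
\item[($*$)] for each $m\geq 1$ there is some $w\in W$ with
$P_{T_w}(v^m)\neq 0$.
\end{itemize}
Since the $h_\bs$ span $\bH$, there is also some $\bs$ with
$P_{h_\bs}\neq 0$. By (\ref{basic}), (\ref{pure}) and
$|\zeta_x^{(m)}|=1$, Lemma~\ref{key} applies to $a_{\bar{K}_\bs}$ and
$P_{h_\bs}$. As $P_{h_\bs}$ has only finitely many zeros, we obtain
$c=\pm1$ and $\omega\in\C^\times$ such that
$\zeta_x^{(m)}=c\,\omega^m$ for all large $m$.

We insert this into (\ref{basic}) for the pair $(K_w,T_w)$ and find that
\begin{equation} \label{all}
a_{K_w}(m)=c\,\omega^mP_{T_w}(v^m)\qquad\mbox{for all $w\in W$}.
\end{equation}
This holds for all large $m$ and so, by (V), for all $m\in\Z$. For
$m\geq 1$, we choose $w$ as in ($*$) and compare (\ref{all}) with
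(\ref{basic}). It follows that $\zeta_x^{(m)}=c\,\omega^m$ for every
$m\geq 1$.

Finally, for $m=0$, equation (\ref{all}) says that
\[ \sum_{i\in\Z}(-1)^{i+\dim G}\bigl(A_x:\pH^i(K_w)\bigr)
=c\sum_{\epsilon'\in\Irr(W)}\mu_{\epsilon'}\,\epsilon'(w).\]
Multiply by $\epsilon(w)/|W|$ and sum over $w$. By (\ref{mult}) and the
orthogonality relations for $W$, the result is
$\mu_\epsilon=c\mu_\epsilon$, for any $\epsilon$. Hence $c=1$. Thus
$\omega=\zeta_x$ and $\zeta_x^{(m)}=\zeta_x^m$ for all $m\geq 1$. \qed
\end{rema}

\begin{rem} \label{prime}
Let $q=p^f$. Then $F=F_0^f$ for a split Frobenius map $F_0$ over $\F_p$.
If $v$ and the $\phi_x$ are derived from choices made for $F_0$, then
Proposition~\ref{main} shows that each scalar for $G(\F_q)$ is the $f$-th
power of the corresponding scalar for $G(\F_p)$. This is the form in which
the result is applied in \cite{G1}.
\end{rem}

\section{Two examples} \label{sec4}

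\begin{exmp} \label{sp4}
Let $G=\mathrm{Sp}_4(k)$, where $p=2$, and $S=\{s_1,s_2\}$. Let $A_x$ be
the cuspidal character sheaf. By the data in \cite[Example~4.3]{G1}, we
have $\mu_\epsilon=\frac12$ for the character $\epsilon$ of degree~$2$, and
$\mu_\epsilon=-\frac12$ for the two linear characters other than $1$ and
$\sgn$; the remaining $\mu_\epsilon$ are zero. The values of these three
characters of $\bH$ are $X^2-1,X^2,-1$ on $T_{s_1}$, and $0,-X^2,-X^2$ on
$T_{s_1}T_{s_2}$. Hence
\[ P_{T_1}=P_{T_{s_1}}=P_{T_{s_2}}=0\qquad\mbox{and}\qquad
P_{h_\bs}=X^2\quad\mbox{for $\bs=(s_1,s_2)$}.\]
In the proof of Lemma~\ref{key} we then have $Q=X^2$. So $A_x$ occurs
exactly once in the perverse cohomology of $\bar{K}_\bs$, in degree
$2+\dim G=12=\dim Z_\bs$, and (\ref{basic}) reads
$\alpha_1^m=\zeta_x^{(m)}q^m$.
\end{exmp}

\begin{exmp} \label{need}
The link between signs and absolute values in Lemma~\ref{key}, which is
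our only use of purity, cannot be omitted. Let $\theta=\sqrt{-1}$ and
\[ a(m)=1+\theta^m+(-\theta)^m-(-1)^m,\qquad P=2.\]
For $m\equiv 0,1,2,3\bmod 4$, the values of $a(m)$ are $2,2,-2,2$. Thus
$z_m=a(m)/2$ has absolute value~$1$, satisfies an identity of the shape
(\ref{basic}), and even has the correct value $z_0=1$. Nevertheless,
$z_2\neq z_1^2$.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{BBD}
A.~A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982).

\bibitem{De}
P.~Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES
\textbf{52} (1980), 137--252.

\bibitem{DM}
F.~Digne and J.~Michel, \emph{Fonctions $L$ des vari\'et\'es de
Deligne--Lusztig et descente de Shintani}, M\'em. Soc. Math. France
\textbf{20} (1985).

\bibitem{G1}
M.~Geck, \emph{On the values of unipotent characters in bad
characteristic}, Rend. Semin. Mat. Univ. Padova \textbf{141} (2019),
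37--63; arXiv:1711.05778.

\bibitem{G2}
M.~Geck, \emph{On the computation of character values for finite Chevalley
groups of exceptional type}, arXiv:2105.00722.

\bibitem{G3}
M.~Geck, \emph{Character sheaves and Glauberman correspondence},
arXiv:2612.10910.

\bibitem{GP}
M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and
Iwahori--Hecke algebras}, London Math. Soc. Monographs (N.S.) \textbf{21},
Oxford University Press, 2000.

\bibitem{H1}
J.~Hetz, \emph{On the values of unipotent characters of finite Chevalley
groups of type $E_6$ in characteristic~$3$}, arXiv:1901.06225.

\bibitem{H2}
J.~Hetz, \emph{On the values of unipotent characters of finite Chevalley
groups of type $E_7$ in characteristic~$2$}, arXiv:2003.04757.

\bibitem{L1}
G.~Lusztig, \emph{Characters of reductive groups over a finite field},
Ann. of Math. Studies \textbf{107}, Princeton University Press, 1984.

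\bibitem{CS1}
G.~Lusztig, \emph{Character sheaves I}, Adv. Math. \textbf{56} (1985),
193--237.

\bibitem{CS3}
G.~Lusztig, \emph{Character sheaves III}, Adv. Math. \textbf{57} (1985),
266--315.

\bibitem{CS5}
G.~Lusztig, \emph{Character sheaves V}, Adv. Math. \textbf{61} (1986),
103--155.

\bibitem{Lcl}
G.~Lusztig, \emph{On the cleanness of cuspidal character sheaves}, Mosc.
Math. J. \textbf{12} (2012), 621--631.

\bibitem{S1}
T.~Shoji, \emph{Character sheaves and almost characters of reductive
groups}, Adv. Math. \textbf{111} (1995), 244--313.

\bibitem{S2}
T.~Shoji, \emph{Character sheaves and almost characters of reductive
groups, II}, Adv. Math. \textbf{111} (1995), 314--354.

\end{thebibliography}

\end{document}
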